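\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{prop}{section}
\def\la{\lambda}
\def\si{\sigma}
\def\om{\omega}
\def\NN{\mathfrak N}
\def\PP{\mathfrak P}
\def\DD{\mathfrak D}
\def\g{\mathfrak g}
\def\n{\mathfrak n}
\def\bb{\mathfrak b}
\def\Prim{\mathcal P}
\def\OO{\mathcal O}
\def\HK{\mathcal H_K}
\def\HGL{\mathcal H_{GL}}
\def\wt{\widetilde}
\begin{document}
\title{Representations and Cohomology of the Insertion-Elimination Lie Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The operators that graft a given rooted tree onto others, or prune it from
them, generate the insertion-elimination Lie algebra, an analogue for
renormalization of the Witt algebra. We realize its Verma modules on
Kreimer's Hopf algebra and show that forests are an orthogonal basis for
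the Shapovalov form. It follows that every Verma module of nonzero lowest
weight is irreducible, and that a module in category $\OO$ with no trivial
subquotient is completely reducible.
\par
We then compute the cohomology of this Lie algebra in all degrees. Its
cohomological dimension is three, and it has one central charge for each
ordered pair of basic primitives of Kreimer's Hopf algebra having the same
degree $n\ge2$. We construct the universal central extension and find all
rays of weights along which its lowest weight modules are unitary. For the
charge attached to the Schwarzian derivative we classify the unitary lowest
weight modules completely.
\end{abstract}

\section{Introduction}
The growth and pruning operators of M. Hoffman \cite{Ho} add a terminal
vertex to a rooted tree and remove one. They are adjoint for an inner
product defined by symmetry groups, and with their commutator they span a
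copy of $\mathfrak{sl}_2$. If whole trees are added and removed, one gets
an infinite-dimensional Lie algebra
$$
\g=\n_+\oplus k\DD\oplus\n_- .
$$
It is part of an algebra that A. Connes and D. Kreimer \cite{CK2} introduced
to play, for the Hopf algebra $\HK$ of rooted trees \cite{CK1}, the role of
the vector fields on a line. Following M. Szczesny \cite{Sz}, we call $\g$
the insertion-elimination Lie algebra.
\par
For vector fields the basic results are the Kac determinant formula
\cite{KR}, the Gelfand-Fuks computation of cohomology, which yields the
Virasoro algebra \cite{Fu}, and the classification of unitary modules
\cite{FQS}. Much less has been known for $\g$. Szczesny proved that $\g$ is
simple and that its Verma modules are irreducible for generic lowest weight.
M. Ondrus and E. Wiesner studied its Whittaker modules, automorphisms and
derivations \cite{OW1,OW2}. I. Mencattini and Kreimer \cite{MK} treated the
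cohomology of a related algebra built from unbranched trees, and found
infinitely many central extensions. In this paper we obtain the determinant
formula, the cohomology, and the universal central extension of $\g$.
\par
In \S2 we define $\g$ and describe a way to make it act on symmetric
algebras. In \S3 we use this to identify the Verma module $W(\la)$ with
$\HK$. Its Shapovalov form turns out to be Hoffman's inner product with each
tree weighted by $\la$, so $W(\la)$ is irreducible exactly when $\la\ne0$
(Proposition 3.2). In \S4 we prove complete reducibility away from the
trivial module (Proposition 4.1), and decompose the maximal submodule of
$W(0)$ in terms of the spaces $\Prim_n$ of primitives of degree $n$ in $\HK$.
\par
This decomposition leads in \S5 to our main result (Propositions 5.1 and
5.2): the enveloping algebra $U(\g)$ has global dimension three, and
$$
H^1(\g)=0,\qquad
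H^2(\g)\cong\prod_{n\ge2}\Prim_n\otimes\Prim_n,\qquad
H^3(\g)\cong\prod_{n\ge1}\Prim_n\otimes\Prim_n .
$$
Thus a central charge for $\g$ is a sequence of square matrices. In \S6 we
show that positive semidefinite charges give unitary modules, and that no
other charges stay unitary under scaling (Proposition 6.1). For the first
charge alone we find all the unitary weights (Proposition 6.2).
\par
The construction on symmetric algebras goes back to H. Araki \cite{Ar} and
to K. R. Parthasarathy and K. Schmidt \cite{PS}. Our argument also gives
another proof of L. Foissy's theorem \cite{Fo} that $\n_+$ is free (see also
\cite{Ch}). We do not treat the larger algebras of \cite{CK2}, and the
classification of unitary modules for arbitrary central charge remains open.

\section{Growth and Pruning by Arbitrary Trees}
Let $k$ be a field of characteristic 0. Write $V=\bigoplus_{n\ge1}V_n$ for
the vector space with basis the rooted trees, graded by the number $|t|$ of
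vertices. The tree with one vertex is $\bullet$. If $SG(t)$ is the
automorphism group of $t$, the inner product of \cite{Ho} is
$$
(t,t')=|SG(t)|\,\delta_{t,t'} .
$$
Deleting an edge $e$ of $t$ leaves a tree $R^e(t)$ containing the root, and
a second tree $P^e(t)$ rooted at an endpoint of $e$. For rooted trees $s,t$
and a vertex $v$ of $t$, let $t\cup_v s$ be the result of joining the root
of $s$ to $v$ by a new edge. Put
$$
\NN_s(t)=\sum_v t\cup_v s,\qquad
\PP_s(t)=\sum_e\,(s,P^e(t))\,R^e(t),\qquad
\DD(t)=|t|\,t ,
$$
and define $\NN_x,\PP_x$ for $x\in V$ by linearity. Hoffman's operators are
$\NN_\bullet$ and $\PP_\bullet$. His comparison of the two multiplicities
attached to a triple of trees \cite[Prop. 4.3]{Ho} is the statement
\begin{equation}\label{adj}
(\NN_xy,z)=(y,\PP_xz)\qquad(x,y,z\in V).
\end{equation}
Set $[x,y]=\NN_xy-\NN_yx$. The next result is in \cite{CK2,Sz} with a
different normalization.

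\begin{prop} For $x,y\in V$ with $x$ homogeneous,
\begin{gather*}
[\DD,\NN_x]=|x|\NN_x,\qquad [\DD,\PP_x]=-|x|\PP_x,\\
[\NN_x,\NN_y]=\NN_{[x,y]},\qquad [\PP_x,\PP_y]=-\PP_{[x,y]},
\end{gather*}
and
\begin{equation}\label{comm}
[\PP_x,\NN_y]=\NN_{\PP_xy}+\PP_{\PP_yx}+(x,y)\DD .
\end{equation}
\end{prop}
\begin{proof}
The relations with $\DD$ record degrees. We may assume $x,y$ are trees. In
$\NN_x\NN_y(t)$, the terms where $x$ is joined to a vertex of $y$ give
$\NN_{\NN_xy}(t)$, and the sum of the others is symmetric in $x$ and $y$.
This proves the third relation, and the fourth is its adjoint.
\par
Now $\PP_x\NN_y(t)$ is a sum over vertices $v$ of $t$ and edges $e$ of
$t\cup_vy$. There are four kinds of terms. Those where $e$ belongs to $y$
give $\NN_{\PP_xy}(t)$. Those where $e$ is the new edge give $(x,y)|t|t$.
Those where $e$ belongs to $t$ and $v$ lies in $R^e(t)$ give
$\NN_y\PP_x(t)$. In the remaining terms $e$ belongs to $t$ and $v$ lies in
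$P^e(t)$, and by equation (\ref{adj}) their sum is
$$
\sum_e(x,\NN_yP^e(t))R^e(t)=\sum_e(\PP_yx,P^e(t))R^e(t)=\PP_{\PP_yx}(t).
$$
\end{proof}

Let $\n_+=\{\NN_x:x\in V\}$ and $\n_-=\{\PP_x:x\in V\}$. The map
$x\mapsto\NN_x$ is injective, as one sees by applying $\NN_x$ to $\bullet$,
and hence so is $x\mapsto\PP_x$. Thus $\g=\n_+\oplus k\DD\oplus\n_-$ is a
graded Lie algebra, and $\n_+$ and $\n_-$ are both isomorphic to
$(V,[\cdot,\cdot])$. Since $\DD=[\PP_\bullet,\NN_\bullet]$, we have
$[\g,\g]=\g$. Taking adjoints gives an anti-involution $a\mapsto a^*$ of $\g$
that fixes $\DD$ and exchanges $\NN_x$ with $\PP_x$.
\par
Let $X$ be a $\g$-module. A bilinear form $c$ on $X$ is contravariant if
$c(ax,y)=c(x,a^*y)$. A linear map $b:\g\to X$ is a 1-cocycle if
$b([a,a'])=ab(a')-a'b(a)$. On the symmetric algebra $S(X)$ we write $\wt a$
for the derivation extending $a\in\g$, $M_x$ for multiplication by $x$, and
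$\partial^c_x$ for the derivation sending $y\in X$ to $c(x,y)$. We extend
$c$ to $S(X)$ by making different symmetric powers orthogonal and setting
\begin{equation}\label{perm}
c(x_1\cdots x_j,\,y_1\cdots y_j)=\sum_{\pi\in\Sigma_j}\prod_{i=1}^j
c(x_i,y_{\pi(i)}),\qquad c(1,1)=1 .
\end{equation}

\begin{prop} Let $c$ be a contravariant form on $X$, and $b:\g\to X$ a
1-cocycle. The operators $\si(a)=\wt a+M_{b(a)}+\partial^c_{b(a^*)}$ on
$S(X)$ satisfy
$$
[\si(a),\si(a')]=\si([a,a'])+c(b(a^*),b(a'))-c(b(a'^*),b(a)).
$$
If $c$ is symmetric, then $\si(a)$ and $\si(a^*)$ are adjoint for the
form (\ref{perm}).
\end{prop}
\begin{proof}
We have $[\wt a,M_x]=M_{ax}$, $[\partial^c_x,\wt a]=\partial^c_{a^*x}$ and
$[\partial^c_x,M_y]=c(x,y)$. Multiplications commute with one another, as do
the $\partial_x^c$. So the commutator is the sum of $\wt{[a,a']}$, the stated
scalar, and $M_x+\partial^c_y$, where
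$$
x=ab(a')-a'b(a)=b([a,a']),\qquad
y=a'^*b(a^*)-a^*b(a'^*)=b([a,a']^*).
$$
If $c$ is symmetric, equation (\ref{perm}) shows that $\wt a$ is adjoint to
$\wt{a^*}$ and that $M_x$ is adjoint to $\partial^c_x$.
\end{proof}

\section{Verma Modules and Kreimer's Hopf Algebra}
As an algebra, $\HK$ is $S(V)$. Its monomials are the forests. For a forest
$f$, let $|f|$ be the number of vertices, $r(f)$ the number of trees, and
$B_+(f)$ the tree made by joining all the roots of $f$ to a new root. If
$T_n$ counts forests with $n$ vertices, then
$$
H(x)=\sum_{n\ge0}T_nx^n=1+x+2x^2+4x^3+9x^4+20x^5+\cdots .
$$
Applied to the inner product on $V$, equation (\ref{perm}) gives
$(f,f')=|SG(B_+(f))|\delta_{f,f'}$, which is the inner product on $\HK$ used
in \cite{Ho}. We write $\partial_x$ for the derivation of $\HK$ sending
$y\in V$ to $(x,y)$.
\par
The weights of a $\g$-module are the eigenvalues of $\DD$, and a singular
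vector is an eigenvector killed by $\n_-$. Let $\bb=k\DD\oplus\n_-$. For
$\la\in k$, let $k_\la$ be the one-dimensional $\bb$-module on which $\DD$
acts as $\la$ and $\n_-$ as zero. The Verma module is
$W(\la)=U(\g)\otimes_{U(\bb)}k_\la$. It is free over $U(\n_+)$ on a singular
vector $v$ of weight $\la$. A contravariant form on $W(\la)$ is determined
by its value on $(v,v)$; the one with value 1 is the Shapovalov form.

\begin{prop} For every $\la\in k$, the formulas
\begin{equation}\label{verma}
\NN_x\mapsto\wt\NN_x+M_x,\qquad
\PP_x\mapsto\wt\PP_x+\la\partial_x,\qquad
\DD\mapsto\wt\DD+\la
\end{equation}
make $\HK$ a $\g$-module isomorphic to $W(\la)$, with $v$ corresponding to $1$.
\end{prop}
\begin{proof}
Define $b:\g\to V$ by $b(\NN_x)=x$ and $b(\bb)=0$. Proposition 2.1 shows that
$b$ is a 1-cocycle. Apply Proposition 2.2 with $X=V$ and
$c=\la(\cdot,\cdot)$. By equation (\ref{comm}), the scalar term there is
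$\la$ times the coefficient of $\DD$ in $[a,a']$. Adding $\la$ to $\si(\DD)$
therefore gives a representation, namely (\ref{verma}).
\par
The vector 1 is singular of weight $\la$. It generates $\HK$, by induction
on the number of trees in a forest: we have
$tf=(\wt\NN_t+M_t)f-\wt\NN_tf$, and every forest in $\wt\NN_tf$ has $r(f)$
trees. So $W(\la)$ maps onto $\HK$. By the Poincar\'e-Birkhoff-Witt theorem
both have dimension $T_n$ in weight $\la+n$, so the map is an isomorphism.
\end{proof}

From now on we identify $W(\la)$ with $\HK$. The action of $\n_+$ does not
involve $\la$, so through $u\mapsto u\cdot1$ the forests correspond to one
fixed basis of $U(\n_+)$.

\begin{prop} The Shapovalov form of $W(\la)$ is given on forests by
$$
(f,f')_\la=\la^{r(f)}\,|SG(B_+(f))|\,\delta_{f,f'} .
$$
Consequently:
\newline
1. Its determinant in weight $\la+n$ is
$\prod_{|f|=n}\la^{r(f)}|SG(B_+(f))|$.
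\newline
2. $W(\la)$ is irreducible if and only if $\la\ne0$.
\newline
3. For $k=\mathbb R$, the form is positive definite if and only if $\la>0$.
\end{prop}
\begin{proof}
The displayed form is the extension (\ref{perm}) of $\la(\cdot,\cdot)$, so it
is contravariant by Proposition 2.2. The first and third parts follow at once.
A proper submodule is a sum of weight spaces and does not contain 1. It is
therefore orthogonal to 1, and by contravariance to all of $W(\la)$. If
$\la\ne0$ it must be zero. If $\la=0$, then (\ref{verma}) shows that the
nonempty forests span a proper submodule.
\end{proof}

For example, the determinants for $n=1,2,3$ are $\la$, $2\la^3$ and
$12\la^7$.

\begin{remark} The map $B_+$ is an isomorphism of $W(1)$ onto $V$. Indeed,
$M_x$ accounts for grafting at the new root, and $\partial_x$ for cutting an
edge at it. For $\la=1$ and $x=\bullet$, contravariance of the form is
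\cite[Prop. 3.3]{Ho}.
\end{remark}

\section{Complete Reducibility and Primitives}
Let $\OO$ be the category of $\g$-modules $X$ on which $\DD$ is
diagonalizable and $U(\n_-)x$ is finite-dimensional for each $x\in X$. It is
closed under submodules and quotients, and each of its nonzero objects has a
singular vector.

\begin{prop} If $X\in\OO$ has no subquotient isomorphic to the trivial module,
then $X$ is a direct sum of Verma modules $W(\mu)$ with $\mu\ne0$. In
particular, this holds if $0$ is not a weight of $X$.
\end{prop}
\begin{proof}
A singular vector of weight 0 would generate a module with a trivial
quotient, so $X$ has none. By Proposition 3.2, the submodule $X'$ generated by
all singular vectors is a sum of irreducible Verma modules. Hence
$X'=\bigoplus_iW(\mu_i)$ with each $\mu_i\ne0$. Let $v_i$ be the generator of
the $i$th summand and $\pi_i$ the projection of $X'$ onto that summand.
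\par
Suppose $X'\ne X$. Lift a singular vector of $X/X'$ to a vector $x\in X$ of
the same weight $\la$. Then $ux\in X'$ for all $u\in U(\n_-)\n_-$. Define a
linear form $\phi_i$ on $U(\n_-)$ by
$$
\phi_i(1)=0,\qquad
\phi_i(u)=(\pi_i(ux),v_i)_{\mu_i}\quad\text{for }u\in U(\n_-)\n_- .
$$
It vanishes outside degree $\mu_i-\la$. Only finitely many $\phi_i$ are
nonzero, since $U(\n_-)x$ is finite-dimensional. The map $u\mapsto u^*v_i$
is a bijection of $U(\n_-)$ onto $W(\mu_i)$, and the Shapovalov form is
nondegenerate on each weight space. So there is a unique $y_i$ in the
weight-$\la$ space of $W(\mu_i)$ with $\phi_i(u)=(y_i,u^*v_i)_{\mu_i}$ for all
$u$. For $a\in\n_-$ and $u\in U(\n_-)$ we get
$$
(\pi_i(ax),u^*v_i)_{\mu_i}=\phi_i(ua)=(ay_i,u^*v_i)_{\mu_i},
$$
whence $\pi_i(ax)=ay_i$. Thus $x-\sum_iy_i$ is killed by $\n_-$ and so lies
in $X'$. This contradicts $x\notin X'$.
\end{proof}

We apply this to the submodule $K$ of $W(0)$ spanned by the nonempty forests.
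Under $u\mapsto u\cdot1$ it corresponds to the augmentation ideal $I$ of
$U(\n_+)$. Put
$$
Q=K/\n_+K\cong I/I^2 .
$$
Since $I/I^2\cong\n_+/[\n_+,\n_+]$, the inclusion $V\subset K$ induces an
isomorphism $V/[V,V]\cong Q$.
\par
We need two facts about the Grossman-Larson Hopf algebra $\HGL$ \cite{GL}.
Its underlying space is $V$, and left multiplication by $B_+(x)$ in it is
$\NN_x$. First, $u\mapsto u(\bullet)=B_+(u\cdot1)$ is a Hopf algebra
isomorphism $U(\n_+)\to\HGL$ \cite[Prop. 4.2]{Ho}; in terms of forests, the
coproduct distributes the trees of a forest between two factors in all ways.
Second, the pairing $(t,B_+(f))$ identifies $\HGL$ with the graded dual of
$\HK$ \cite[Prop. 4.4]{Ho}. Hence an element of $\HK$ of positive degree is
primitive exactly when it is orthogonal to $\n_+K$. In other words, the inner
product makes $\Prim_n$ the dual of $Q_n$. Let $p_n$ be their common
dimension.

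\begin{prop} There is an exact sequence of $\g$-modules
\begin{equation}\label{res}
0\longrightarrow\bigoplus_{n\ge1}W(n)\otimes Q_n\longrightarrow W(0)
\longrightarrow k\longrightarrow0 .
\end{equation}
The ideal $I$ is a free left $U(\n_+)$-module, $\n_+$ and $\n_-$ are free Lie
algebras, and
$$
\sum_{n\ge1}p_nx^n=1-\frac1{H(x)}=x+x^2+x^3+2x^4+3x^5+8x^6+\cdots .
$$
\end{prop}
\begin{proof}
The weights of $K$ are positive integers. So Proposition 4.1 gives
$K=\bigoplus_nW(n)\otimes S_n$, where $S_n$ is the space of vectors of weight
$n$ in $K$ killed by $\n_-$. Reducing modulo $\n_+K$ shows that $S_n\to Q_n$ is
an isomorphism. This proves (\ref{res}). Verma modules are free over
$U(\n_+)$, so $I$ is free, and counting dimensions gives
$H(x)-1=H(x)\sum p_nx^n$. Homogeneous elements of $\n_+$ that lift a basis of
$Q$ generate $U(\n_+)$, and by the last equation they generate it freely.
Hence $\n_+\cong\n_-$ is a free Lie algebra.
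\end{proof}

The freeness and the numbers $p_n$ are known from \cite{BK,Fo}; what we need
in addition is that (\ref{res}) respects the whole of $\g$. This also lets us
count primitives by polynomial degree. Let $\Prim_n^j$ consist of the elements
of $\Prim_n$ involving only forests with at most $j$ trees, and put
$p_{n,j}=\dim\Prim_n^j/\Prim_n^{j-1}$.

\begin{prop} We have
$$
\sum_{n,j\ge1}p_{n,j}x^ny^j=
\frac1{H(x)}\left(\prod_{n\ge1}\frac1{(1-yx^n)^{T_{n-1}}}-1\right).
$$
\end{prop}
\begin{proof}
By (\ref{verma}) with $\la=0$, the forests with more than $j$ trees span a
submodule $K^{j+1}$ of $K$. The space $\Prim_n^j$ is dual to the degree-$n$
part of $K/(\n_+K+K^{j+1})$. By Proposition 4.1, $K/K^{j+1}$ is a sum of Verma
modules, so $\dim\Prim_n^j$ is the multiplicity of $W(n)$ in it. Therefore
$H(x)\sum_n(\dim\Prim_n^j)x^n$ enumerates the nonempty forests with at most
$j$ trees. Subtract the same identity for $j-1$, multiply by $y^j$, and sum.
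\end{proof}

The series begins $xy+x^2y^2+x^3y^3+x^4(y^2+y^4)+x^5(y^2+y^3+y^5)$.

\section{Cohomology and Central Extensions}
We write $H_i(\g)$ and $H^i(\g)$ for homology and cohomology with trivial
coefficients. No continuity is required of cochains, so $H^i(\g)$ is the
full dual of $H_i(\g)$. We use the following standard facts \cite{CE,Fu}. The
global dimension of the enveloping algebra of a Lie algebra equals the
projective dimension of the trivial module, and is called the cohomological
dimension. It is subadditive in extensions, by the Hochschild-Serre spectral
sequence. Finally, Shapiro's lemma gives $H_i(\g,W(\la))\cong H_i(\bb,k_\la)$.

\begin{prop} The cohomological dimension of $\g$ is three. Thus homology and
cohomology with any coefficients vanish above degree three. Moreover
$H^1(\g)=0$, and
$$
H_3(\g)\cong\bigoplus_{n\ge1}Q_n\otimes Q_n,\qquad
H^3(\g)\cong\prod_{n\ge1}\Prim_n\otimes\Prim_n .
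$$
\end{prop}
\begin{proof}
Since $[\g,\g]=\g$, we have $H^1(\g)=0$. By Proposition 4.2, $\n_-$ has
cohomological dimension one, so that of $\bb$ is at most two. As $U(\g)$ is
free over $U(\bb)$, each Verma module has projective dimension at most two.
Then (\ref{res}) shows that $k$ has projective dimension at most three.
\par
The homology of $\n_-$ consists of $H_0(\n_-)=k$, of weight 0, and
$H_1(\n_-)\cong Q$, with $Q_n$ of weight $-n$. Since $\DD$ acts diagonalizably
on it, the Hochschild-Serre sequence for the ideal $\n_-\subset\bb$ gives
$$
H_i(\g,W(\la))\cong H_i(\bb,k_\la)\cong
H_i(\n_-)_{-\la}\oplus H_{i-1}(\n_-)_{-\la},
$$
where the outer subscripts denote weight. In particular $H_i(\g,W(0))=0$ for
$i\ge2$, and $H_2(\g,W(n))\cong Q_n$ for $n\ge1$. The long exact sequence of
(\ref{res}) now yields
$$
H_3(\g)\cong H_2(\g,K)\cong\bigoplus_{n\ge1}Q_n\otimes Q_n .
$$
This is nonzero, so the cohomological dimension is exactly three. Taking
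duals gives $H^3(\g)$.
\end{proof}

\begin{remark} Cohomological dimension cannot increase on passing to a
subalgebra, and for a finite-dimensional Lie algebra it is the ordinary
dimension. So no finite-dimensional subalgebra of $\g$ has larger dimension
than the span of $\NN_\bullet$, $\PP_\bullet$ and $\DD$.
\end{remark}

In degree two we can write down the cocycles. A contravariant pairing of
$W(n)$ with $W(m)$ is a multiple of the Shapovalov form if $n=m$. It is zero
if $n\ne m$, since the generator of higher weight is then orthogonal to the
whole of the other module. Hence, by Proposition 4.2, contravariant forms $c$
on $K$ correspond bijectively to sequences $(c_1,c_2,\dots)$, where
$c_n\in\Prim_n\otimes\Prim_n$ is a bilinear form on $Q_n$. Explicitly, let
$C_n:K\times K\to Q_n\otimes Q_n$ be the bilinear map that projects both
arguments to $W(n)\otimes Q_n$ and is given there by
$$
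C_n(f\otimes q,\,f'\otimes q')=(f,f')_n\;q\otimes q' .
$$
Then $c=\sum_nc_n\circ C_n$.
\par
The map $b(a)=a\cdot1$, computed in $W(0)$, is a 1-cocycle $\g\to K$ with
$b(\NN_x)=x$ and $b(\bb)=0$. For this $b$, the scalar term in Proposition 2.2
is the alternating form $\om_c$ on $\g$ given by
\begin{equation}\label{omega}
\om_c(\PP_x,\NN_y)=c(x,y),\qquad
\om_c(\DD,\g)=\om_c(\n_+,\n_+)=\om_c(\n_-,\n_-)=0 .
\end{equation}
The Jacobi identity for the operators $\si(a)$ shows that $\om_c$ is a
2-cocycle.

\begin{prop} Every 2-cocycle on $\g$ is cohomologous to $\om_c$ for exactly one
sequence $c=(0,c_2,c_3,\dots)$. Thus
$H^2(\g)\cong\prod_{n\ge2}\Prim_n\otimes\Prim_n$.
\end{prop}
\begin{proof}
We use the cocycle condition in the form
\begin{equation}\label{coc}
\om(a,[a',a''])=\om([a,a'],a'')+\om(a',[a,a'']).
\end{equation}
Call $\om$ normalized if $\om(\DD,\g)=0$. Any cocycle $\om$ becomes normalized
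on subtracting the coboundary $\phi([\cdot,\cdot])$, where $\phi(\DD)=0$ and
$\phi(a)=\om(\DD,a)/n$ for $a$ of degree $n\ne0$. If $\om$ is normalized,
equation (\ref{coc}) with $a=\DD$ shows that $\om(a',a'')=0$ unless the degrees
of $a'$ and $a''$ add to zero. So $\om$ is determined by its components
$$
\om_n(x,y)=\om(\PP_x,\NN_y)\qquad(x,y\in V_n).
$$
\par
Suppose $\om_m=0$ for all $m<n$. Apply (\ref{coc}) to $\PP_x,\NN_y,\NN_z$
with $|x|=|y|+|z|=n$. The right-hand side involves only $\om_{|y|}$ and
$\om_{|z|}$, so $\om_n(x,[y,z])=0$. Exchanging the roles of $\NN$ and $\PP$
gives $\om_n([y,z],x)=0$. Hence $\om_n$ comes from a bilinear form on $Q_n$.
\par
On the other hand, the $n$th component of $\om_c$ depends only on
$c_1,\dots,c_n$. If $c_1,\dots,c_{n-1}$ vanish, it is the form that comes from
$c_n$, because the projection of the degree-$n$ part of $K$ onto
$1\otimes Q_n$ is reduction modulo $\n_+K$. So, given a normalized $\om$, we
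can choose $c_1,c_2,\dots$ in turn, each in exactly one way, to make the
components of $\om-\om_c$ vanish. Thus $c\mapsto\om_c$ is a linear bijection
onto the normalized cocycles.
\par
Finally, $\phi([\cdot,\cdot])$ is normalized exactly when $\phi$ kills
$\n_+$ and $\n_-$. By (\ref{comm}), its value on $(\PP_x,\NN_y)$ is then
$\phi(\DD)(x,y)$. This is $\om_c$, where $c$ is $\phi(\DD)$ times the pullback
of the inner product along the module map $K\to K/K^2\cong V\cong W(1)$.
That map kills each $W(n)$ with $n\ge2$. As $Q_1$ is one-dimensional, the
normalized coboundaries correspond precisely to the sequences
$(c_1,0,0,\dots)$.
\end{proof}

\begin{prop} The universal central extension of $\g$ is
$$
\widehat\g=\g\oplus\bigoplus_{n\ge2}Q_n\otimes Q_n .
$$
Its brackets are those of Proposition 2.1, except that
$$
[\PP_x,\NN_y]=\NN_{\PP_xy}+\PP_{\PP_yx}+(x,y)\DD+\sum_{n\ge2}C_n(x,y).
$$
\end{prop}
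\begin{proof}
The sum is finite, since $C_n$ vanishes in degrees below $n$. It defines a
cocycle with values in $Z=\bigoplus_{n\ge2}Q_n\otimes Q_n$, and hence a map
$H_2(\g)\to Z$. The dual map is the isomorphism of Proposition 5.2, so
$H_2(\g)\to Z$ is an isomorphism. For a perfect Lie algebra this property
characterizes the universal central extension.
\end{proof}

For example, let $\tau$ be the tree with two vertices. In $W(0)$ we have
$\NN_\bullet\cdot\bullet=\tau+\bullet^2$, and $\bullet^2$ is singular. Regard
$c_2$ as the number $c(\bullet^2,\bullet^2)$. In a module where the center acts
through $(c_2,c_3,\dots)$ we then have
$$
[\PP_\tau,\NN_\tau]=\DD+c_2 .
$$
The space $\Prim_2$ is spanned by $\tau-\frac12\bullet^2$, which is the
Schwarzian derivative $\delta_2-\frac12\delta_1^2$ in the Connes-Moscovici
subalgebra of $\HK$ \cite{CK1}. In this sense $c_2$ is the counterpart of the
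Virasoro central charge.

\section{Unitary Modules}
In this section $k=\mathbb R$, and $c=(\la,c_2,c_3,\dots)$ is a symmetric
contravariant form on $K$, with $c_1$ identified with the number
$\la=c(\bullet,\bullet)$. Let $W(c)$ be the Verma module of $\widehat\g$ with
lowest weight $\la$ on which $Q_n\otimes Q_n$ acts through $c_n$ for $n\ge2$.
As a vector space it is $U(\n_+)$. We call $c$ unitary if the Shapovalov form
$(\cdot,\cdot)_c$ of $W(c)$ is positive semidefinite. The form then induces an
inner product on the irreducible quotient of $W(c)$, for which $\NN_x$ and
$\PP_x$ are adjoint.
\par
To compute this form, apply Proposition 2.2 with $X=K$ and $b(a)=a\cdot1$, and
add $\la$ to $\si(\DD)$. By the last paragraph of the proof of Proposition
5.2, the shift absorbs the part of $\om_c$ due to $c_1$. So $S(K)$ becomes a
$\widehat\g$-module with charges $c_2,c_3,\dots$, whose unit is singular of
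weight $\la$. The resulting map $\Phi:W(c)\to S(K)$ satisfies
\begin{equation}\label{pull}
(u,u')_c=c(\Phi(u),\Phi(u')).
\end{equation}
Extend $b$ from $\n_+$ to $U(\n_+)$ by $b(u)=u\cdot1-\epsilon(u)1\in K$, where
$\epsilon$ is the counit. We claim that
\begin{equation}\label{Phi}
\Phi(u)=\epsilon(u)+\sum_{j\ge1}\frac1{j!}\sum b(u_{(1)})\cdots b(u_{(j)}),
\end{equation}
where the inner sum is over the iterated coproduct of $u$ and the products are
taken in $S(K)$. Both sides are 1 for $u=1$. For $a\in\n_+$ we have
$b(au)=ab(u)+\epsilon(u)b(a)$, so replacing $u$ by $au$ applies
$\wt a+M_{b(a)}=\si(a)$ to the right-hand side. This proves the claim. Note
that $\Phi$ does not depend on $c$.

\begin{prop} The form $sc$ is unitary for all $s>0$ if and only if $\la\ge0$
and every $c_n$ is positive semidefinite. If these conditions hold and
$\la>0$, then $(\cdot,\cdot)_c$ is positive definite and $W(c)$ is irreducible.
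\end{prop}
\begin{proof}
By Proposition 3.2 the form on each $W(n)$, $n\ge1$, is positive definite. So
the stated conditions say that $c$ is positive semidefinite on $K$. In that
case its extension to $S(K)$ is positive semidefinite, and equation
(\ref{pull}) shows that $c$ is unitary. The same applies to $sc$.
\par
Conversely, for $u\in I$ equations (\ref{pull}) and (\ref{Phi}) give
$$
(u,u)_{sc}=s\,c(b(u),b(u))+O(s^2).
$$
Since $b(I)=K$, letting $s\to0$ shows that $c$ is positive semidefinite.
\par
For the last statement, let $c'=(\la,0,0,\dots)$. Both $c'$ and $c-c'$ are
positive semidefinite on $K$. Expanding tensor powers of $c'+(c-c')$, we see
that the extension of $c$ to $S(K)$ dominates that of $c'$. So for $u\ne0$,
$$
(u,u)_c\ge(u,u)_{c'}=(u\cdot1,u\cdot1)_\la>0 .
$$
Irreducibility follows as in Proposition 3.2.
\end{proof}

When the Schwarzian charge is the only one present, no scaling is needed.

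\begin{prop} The form $c=(\la,c_2,0,0,\dots)$ is unitary if and only if
$\la\ge0$ and $c_2\ge0$.
\end{prop}
\begin{proof}
Sufficiency is contained in Proposition 6.1. Let $u_n\in U(\n_+)$ be the
element with $u_n\cdot1=\bullet^n$, the forest of $n$ isolated vertices. By the
description of the coproduct in \S4, the formal series
$g(z)=\sum_{n\ge0}u_nz^n/n!$ is grouplike. So equation (\ref{Phi}) gives
$\Phi(g(z))=\exp b(g(z))$. From (\ref{perm}) we have
$c(\exp y,\exp y')=\exp c(y,y')$, and thus
$$
\sum_{n\ge0}(u_n,u_n)_c\frac{z^{2n}}{n!^2}
=\exp\sum_{n\ge1}c(\bullet^n,\bullet^n)\frac{z^{2n}}{n!^2} .
$$
Each $\bullet^n$ is singular in $K$, so $c(\bullet^n,\bullet^n)$ depends only
on $c_n$. The right-hand side is therefore $\exp(\la z^2+c_2z^4/4)$. If $c$ is
unitary, the Taylor coefficients of this entire function are nonnegative. The
coefficient of $z^2$ gives $\la\ge0$. The function is also at least 1 for all
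real $z$, which forces $c_2\ge0$.
\end{proof}

\begin{remark} On the basis $\NN_\bullet^2,\NN_\tau$ of the degree-two part of
$U(\n_+)$, the form $(\cdot,\cdot)_c$ has determinant
$$
\det\begin{pmatrix}\la(2\la+1)&\la\\ \la&\la+c_2\end{pmatrix}
=\la\left(2\la^2+(2\la+1)c_2\right).
$$
So, as for the Virasoro algebra, the central extension has curves of reducible
Verma modules. In the Virasoro case a discrete series of unitary modules lies
on such curves \cite{FQS}. Proposition 6.2 shows that for rooted trees the
$(\la,c_2)$-plane has no discrete series.
\end{remark}

\end{document}
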